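\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Convergence of the higher Baker-Campbell-Hausdorff series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Getzler's higher Baker-Campbell-Hausdorff series converge for analytic Banach $L_\infty$ algebras, with a radius which depends neither on the simplicial dimension nor on the range of degrees of the algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The Baker-Campbell-Hausdorff series plays two roles in Lie theory. For a nilpotent Lie algebra it is a finite sum, and defines a group. For a Banach Lie algebra it converges on a ball whose radius depends only on the norm of the bracket, and defines a local Lie group. In infinite dimensions the latter may not extend to a global Lie group \cite{vEK}, so the convergence of the series is the basic form of Lie's third theorem.

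The first role was extended to $L_\infty$ algebras by Getzler \cite{Getzler}, building on work of Hinich \cite{Hinich}. To a nilpotent $L_\infty$ algebra $L$ he associates a Kan complex, whose simplices are the Maurer-Cartan forms annihilated by Dupont's homotopy \cite{Dupont}. Its horns have canonical fillers, given by universal series in the brackets of $L$, one for each dimension $n$. These are the higher Baker-Campbell-Hausdorff series, and the classical one is recovered for $n=2$. Bandiera \cite{Bandiera} identified the simplices with Maurer-Cartan cochains for the $L_\infty$ structure obtained by homotopy transfer, and deduced the existence of the fillers from a formal version of Kuranishi's theorem. We shall use his description.

Less is known about the second role. Henriques \cite{Henriques} integrates $L_\infty$ algebras of finite type without fixing a gauge, and obtains simplicial manifolds of infinite dimension. \v{S}evera and \v{S}ira\v{n} \cite{SS} impose Dupont's gauge, and obtain finite dimensional local Lie $\infty$-groupoids from an implicit function theorem, applied in each simplicial dimension. Rogers and Wolfson \cite{RW} prove a global Lie's third theorem in finite type. Behrend and Getzler \cite{BG} treat Banach dg associative algebras, for which the equations are polynomial. To our knowledge, it has remained open whether Getzler's series have a \emph{common} domain of convergence, even when $L$ is finite dimensional in each degree. Without one, the sizes allowed for the edges of an $n$-simplex may shrink to zero with $n$, and no fixed neighbourhood of $0\in L^0$ is integrated. The obstacle is that Dupont's homotopy is a sum over the faces of the simplex, and its term by term estimate grows with the degree of the form.

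In this paper we answer the question affirmatively. The main step is Theorem \ref{th:dupont}: there is a submultiplicative norm on polynomial forms for which Dupont's homotopy has norm at most $12$, on every simplex and in every degree. The proof rests on two cancellations, after which the remaining coefficients are summed by Vandermonde's identity. We deduce in Theorem \ref{th:cochains} an analytic bound for the $L_\infty$ structure on the bounded cochains of an arbitrary simplicial set, and in Theorem \ref{th:bch} the convergence of all the higher series with an explicit radius. In Theorem \ref{th:lie} we consider non-positively graded Banach $L_\infty$ algebras on which $L^0$ acts with uniformly bounded norm. We show that they integrate canonically to local Banach Lie $\infty$-groups, with no growth condition on the higher brackets, and with no smallness condition except on the edges. Our results are local, and we make no attempt to optimize the constants.

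\section{Analytic Kuranishi theorem}

\subsection{Banach $L_\infty$ algebras}
We work over $\R$ or $\mathbb{C}$, with cohomological gradings. An $L_\infty$ algebra is a graded space $L$ with degree one maps $q_i:L[1]^{\odot i}\to L[1]$, $i\geq1$, satisfying the usual relations. In the grading of $L$, the bracket $q_i$ has degree $2-i$. A linear map of degree zero is a \emph{strict morphism} if it commutes with all the brackets.

\begin{definition}
A \emph{Banach $L_\infty$ algebra} is an $L_\infty$ algebra $L$ such that every $L^k$ is a Banach space, and every $q_i$ is bounded on every product of homogeneous components. Given $\kappa>0$, we say that $L$ is \emph{$\kappa$-analytic} if
\begin{equation}\label{eq:analytic}
\|q_i(x_1,\ldots,x_i)\|\leq i!\,\kappa^{i-1}\|x_1\|\cdots\|x_i\|
\end{equation}
for all $i\geq2$ and all homogeneous $x_1,\ldots,x_i$.
\end{definition}

\begin{remark}
No uniform bound is imposed on $q_1$. A Banach dg Lie algebra with $\|[x,y]\|\leq\|x\|\|y\|$ is $\frac12$-analytic.
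\end{remark}

Let $L$ be $\kappa$-analytic and let $x\in L^1$, $\|x\|<1/\kappa$. For homogeneous $v$ we put
\[
\sN(x)=\sum_{i\geq2}\frac{q_i(x,\ldots,x)}{i!},\qquad
\sN'(x)v=\sum_{i\geq2}\frac{q_i(v,x,\ldots,x)}{(i-1)!}.
\]
By \eqref{eq:analytic} these series converge absolutely, and
\begin{equation}\label{eq:N}
\|\sN(x)\|\leq\frac{\kappa\|x\|^2}{1-\kappa\|x\|},\qquad
\|\sN'(x)v\|\leq\Big(\frac{1}{(1-\kappa\|x\|)^2}-1\Big)\|v\|.
\end{equation}
The \emph{curvature} of $x$ is $\sR(x)=q_1(x)+\sN(x)$, and $x$ is a \emph{Maurer-Cartan element} if $\sR(x)=0$. Evaluating the $L_\infty$ relations on the powers of $x$ and summing, we obtain the Bianchi identity
\begin{equation}\label{eq:bianchi}
q_1\sR(x)+\sN'(x)\sR(x)=0.
\end{equation}

\subsection{Homotopy transfer and analytic Kuranishi theorem}
Let $V$ be an $L_\infty$ algebra and $W$ a complex. A \emph{contraction} $(f,g,K)$ of $V$ onto $W$ consists of chain maps $f:W[1]\to V[1]$, $g:V[1]\to W[1]$ and a map $K$ of degree $-1$ on $V[1]$, such that
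\[
gf=\id,\qquad Kq_1+q_1K=fg-\id,\qquad K^2=0,\quad Kf=0,\quad gK=0.
\]
By the homotopy transfer theorem (see \cite{FM} or \cite[Theorem 1.9]{Bandiera}), $W$ is then an $L_\infty$ algebra, whose first bracket $r_1$ is its differential. The other brackets are given by $f_1=f$ and, for $i\geq2$, by $f_i=K\theta_i$ and $r_i=g\theta_i$, where
\begin{equation}\label{eq:transfer}
\theta_i(w_1,\ldots,w_i)=\sum_{k=2}^i\frac1{k!}\sum_{\substack{i_1+\cdots+i_k=i\\ i_1,\ldots,i_k\geq1}}\sum_\sigma\pm\,q_k\big(f_{i_1}(w_{\sigma(1)},\ldots),\ldots,f_{i_k}(\ldots,w_{\sigma(i)})\big).
\end{equation}
Here $\sigma$ runs over the $(i_1,\ldots,i_k)$-unshuffles and $\pm$ is the Koszul sign.

\begin{lemma}\label{lem:transfer}
Assume that the homogeneous components of $V$ and $W$ are normed, that the brackets of $V$ satisfy \eqref{eq:analytic}, and that $\|f\|\leq2$, $\|g\|\leq3/2$, $\|K\|\leq12$. Then the brackets $r_i$, $i\geq2$, satisfy \eqref{eq:analytic} with $100\kappa$ in place of $\kappa$.
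\end{lemma}

\begin{proof}
Put $a_1=2$ and
\[
a_i=12\sum_{k=2}^i\kappa^{k-1}\sum_{i_1+\cdots+i_k=i}a_{i_1}\cdots a_{i_k},\qquad i\geq2.
\]
There are $i!/(i_1!\cdots i_k!)$ unshuffles in \eqref{eq:transfer}. By induction $\|f_i\|\leq i!\,a_i$ and $\|\theta_i\|\leq i!\,a_i/12$, hence $\|r_i\|\leq i!\,a_i/8$.

Let $x=1/(100\kappa)$ and $y_m=\sum_{i\leq m}a_ix^i$. If $y_m\leq1/(25\kappa)$, then
\[
y_{m+1}\leq2x+\frac{12\kappa y_m^2}{1-\kappa y_m}\leq\frac1{50\kappa}+\frac1{50\kappa}=\frac{1}{25\kappa}.
\]
Thus $y_m\leq 4x$ for all $m$. In particular $a_i\leq4x^{1-i}$, and the claim follows.
\end{proof}

The next theorem is a quantitative version of the formal Kuranishi theorem \cite[Theorem 1.13]{Bandiera}, in the case where $g$ is strict. The argument goes back to Kuranishi \cite{Kuranishi} and Getzler \cite{Getzler}.

\begin{theorem}\label{th:kuranishi}
Let $V$ be a $\lambda$-analytic Banach $L_\infty$ algebra and $W$ a Banach $L_\infty$ algebra. Let $(f,g,K)$ be a contraction of $V$ onto $W$ by bounded maps, with $g$ strict and $\|K\|\leq2$.
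\begin{enumerate}
\item For $z\in V^1$ with $\|z\|\leq1/(20\lambda)$, the equation
\begin{equation}\label{eq:fixed}
x=z+K\sN(x)
\end{equation}
has a unique solution $x=\Psi(z)$ with $\|x\|\leq1/(10\lambda)$, and $\|\Psi(z)\|\leq2\|z\|$. The formal solution $\sum_i\psi_i(z,\ldots,z)$ of \eqref{eq:fixed} satisfies $\sum_i\|\psi_i\|(20\lambda)^{-i}\leq1/(10\lambda)$, and its sum is $\Psi(z)$.
\item If moreover $z=f(y)-q_1(\nu)$, where $y$ is a Maurer-Cartan element of $W$ and $\nu\in K(V^1)$, then $x=\Psi(z)$ is a Maurer-Cartan element of $V$, with $g(x)=y$ and $K(x)=\nu$.
\item Conversely, let $x$ be a Maurer-Cartan element of $V$ with $\|x\|\leq1/(25\lambda)$, and put $z=fg(x)-q_1K(x)$. Then $\|z\|\leq\frac{11}9\|x\|\leq1/(20\lambda)$ and $x=\Psi(z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\|x\|\leq1/(10\lambda)$, the inequalities \eqref{eq:N} give
\begin{equation}\label{eq:small}
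\|K\sN(x)\|\leq\tfrac29\|x\|,\qquad\|K\sN'(x)v\|\leq\tfrac{38}{81}\|v\|.
\end{equation}
As $\frac1{20}+\frac2{90}<\frac1{10}$, the right hand side of \eqref{eq:fixed} is a contraction of the closed ball of radius $1/(10\lambda)$ into itself. Its fixed point satisfies $\|x\|\leq\frac97\|z\|$. The norms $\|\psi_i\|$ are bounded by the coefficients of the formal solution of $y=\zeta+2\lambda y^2/(1-\lambda y)$. As in the previous lemma, the partial sums of the latter at $\zeta=1/(20\lambda)$ are at most $1/(10\lambda)$. The formal solution therefore converges absolutely, to a solution in the ball. This proves (1).

In the situation of (2) we have $g(\nu)=0$ and $K(\nu)=0$, hence $Kq_1(\nu)=-\nu$. Applying $g$ and $K$ to \eqref{eq:fixed} we find $g(x)=y$ and $K(x)=\nu$. Since $g$ is strict, $g\sR(x)=\sR(y)=0$. Moreover
\[
K\sR(x)=fg(x)-x-q_1K(x)+K\sN(x)=z-x+K\sN(x)=0.
\]
By the homotopy relation and \eqref{eq:bianchi}, we get $\sR(x)=-Kq_1\sR(x)=K\sN'(x)\sR(x)$. Then $\sR(x)=0$ by \eqref{eq:small}.

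In the situation of (3), $q_1(x)=-\sN(x)$, and the homotopy relation gives $x=z-Kq_1(x)=z+K\sN(x)$. The bound on $z$ follows from \eqref{eq:small}, and $x=\Psi(z)$ by uniqueness.
\end{proof}

\section{Dupont's contraction}

\subsection{Norms on forms and cochains}
Let $[n]=\{0,\ldots,n\}$, and let $\Delta_n\subset\R^{n+1}$ be the standard simplex, with vertices $e_0,\ldots,e_n$ and coordinates $t=(t_0,\ldots,t_n)$. Integrals $\int_{\Delta_k}\cdots\,du$ are taken with respect to the Lebesgue measure of total mass $1/k!$. In this section $B$ is a normed space.

We regard a cochain $c\in C^d(\Delta_n;B)$ as an alternating function of $a=(a_0,\ldots,a_d)\in[n]^{d+1}$. Its coboundary is $\delta c(a)=\sum_l(-1)^lc(a\setminus a_l)$, where $a\setminus a_l$ is obtained by deleting the $l$-th entry. We use the norm
\[
|c|=\|c\|_\infty+\|\delta c\|_\infty.
\]

Let $\Omega^d(\Delta_n;B)$ be the space of polynomial $d$-forms with coefficients in $B$. For such a form and points $x,x_0,\ldots,x_d\in\Delta_n$, we write
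\[
\widehat\omega_x(x_0,\ldots,x_d)=\omega_x(x_1-x_0,\ldots,x_d-x_0).
\]
This is alternating in $x_0,\ldots,x_d$, and affine in each of them. Restricting to the vertices gives a cocycle $\widehat\omega_x\in C^d(\Delta_n;B)$. In this way constant forms correspond bijectively to cocycles, since both are freely determined by their values on the faces containing $e_0$.

\begin{definition}
A \emph{symbol} of degree $d$ and order $N\geq0$ is a function $w:[n]^N\times[n]^{d+1}\to B$ such that $w(c;-)$ is a $d$-cocycle for every $c\in[n]^N$. It defines a form $\omega_w\in\Omega^d(\Delta_n;B)$ by
\[
(\widehat{\omega_w})_t(e_{a_0},\ldots,e_{a_d})=\sum_{c\in[n]^N}t_{c_1}\cdots t_{c_N}\,w(c;a).
\]
For $\omega\in\Omega^d(\Delta_n;B)$ we put
\[
\|\omega\|=\frac1{d!}\inf\sum_j2^{N_j}\|w_j\|_\infty,
\]
where the infimum is over the finite decompositions $\omega=\sum_j\omega_{w_j}$, and $N_j$ is the order of $w_j$.
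\end{definition}

\begin{remark}
Symbols are coefficients in the Bernstein basis. Every polynomial form admits a decomposition as above. For $x\in\Delta_n$ we have $\|(\widehat{\omega_w})_x\|_\infty\leq\|w\|_\infty$, so $\|-\|$ is a norm. To bound a multilinear operation on forms, it suffices to bound it on the forms $\omega_w$.
\end{remark}

For $I=(i_0<\cdots<i_k)$, Whitney's elementary form is
\[
(\omega_I)_t(v_1,\ldots,v_k)=k!\,{\det}_I(t,v_1,\ldots,v_k),
\]
where $\det_I$ is the minor with rows in $I$. Let $\iota(c)=\sum_Ic(I)\,\omega_I$, and let $J:\Omega^d(\Delta_n;B)\to C^d(\Delta_n;B)$ be integration over the faces. These are chain maps, and $J\iota=\id$.

\begin{lemma}\label{lem:easy}
We have $\|\iota(c)\|\leq2|c|$ and $|J(\omega)|\leq\frac32\|\omega\|$. A multilinear map of norm at most $C$ between coefficient spaces extends, via the wedge product, to a multilinear map of norm at most $C$ between forms.
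\end{lemma}

\begin{proof}
If $c$ has degree $d$, then $\iota(c)$ is defined by the symbol of order one
\[
w(i;a)=d!\sum_l(-1)^lc(i,a\setminus a_l)=d!\,\big(c(a)-\delta c(i,a)\big).
\]
This gives the first inequality.

Let $w$ have degree $d$ and order $N$. Then $\|J\omega_w\|_\infty\leq\|w\|_\infty/d!$. On $\Delta_n$, the derivative of $\sum_ct_{c_1}\cdots t_{c_N}w(c;a)$ along an edge vector has norm at most $2N\|w\|_\infty$. Hence the exterior derivative of $\omega_w$, evaluated on vertices, has norm at most $2N(d+1)\|w\|_\infty$. By Stokes' theorem $\|\delta J\omega_w\|_\infty\leq2N\|w\|_\infty/d!$. The second inequality follows from $1+2N\leq\frac32\,2^N$.

Finally, consider symbols of degrees $d_1,\ldots,d_k$ and orders $N_1,\ldots,N_k$. The product of the associated forms has a symbol of order $\sum N_j$. Its value at $a$ is a signed sum over $(\sum d_j)!/\prod d_j!$ shuffles, and each term is a product of values of the given symbols on faces of $a$ containing $a_0$. The multinomial coefficient is absorbed by the factorials in the definition of the norm.
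\end{proof}

\subsection{A dimension-free estimate}
Let $h^i$ be the radial homotopy centered at $e_i$, given on a $d$-form by
\[
(h^i\omega)_t(v_1,\ldots,v_{d-1})=\int_0^1u^{d-1}\omega_{ut+(1-u)e_i}(t-e_i,v_1,\ldots,v_{d-1})\,du.
\]
With this choice of signs, Dupont's homotopy is
\[
s=\sum_{k\geq0}(-1)^k\sum_{I=(i_0<\cdots<i_k)}\omega_I\wedge h^{i_k}\cdots h^{i_0}.
\]
It commutes with pull-backs along simplicial maps, it is a homotopy between the identity and $\iota J$, and it satisfies $s^2=0$, $s\iota=0$, $Js=0$; see \cite{Dupont} and \cite[\S3]{Getzler}.

We first rewrite $s$ as a coboundary. A cochain of degree $-1$ is a function of the empty tuple, and its coboundary is the corresponding constant $0$-cochain.

\begin{lemma}\label{lem:formula}
Let $\omega$ be a form of degree $d\geq1$. Then $(\widehat{s\omega})_t=-\delta\Phi_t$, where
\[
\Phi_t(b_1,\ldots,b_{d-1})=\sum_{i\in[n]}t_i\sum_{S}|S|!\int_{\Delta_{|S|+1}}\theta^{d-1-|S|}\,\widehat\omega_x(t,e_i,e_{b_1},\ldots,e_{b_{d-1}})\,du.
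\]
Here $S$ runs over the subsets of $\{1,\ldots,d-1\}$, the coordinates on $\Delta_{|S|+1}$ are $\theta$, $u_\circ$ and $u_l$ for $l\in S$, and $x=\theta t+u_\circ e_i+\sum_{l\in S}u_le_{b_l}$.
\end{lemma}

\begin{proof}
We claim that $h^{i_k}\cdots h^{i_0}\omega=(-1)^{k+1}G_I$, where
\[
(G_I)_t(v_1,\ldots,v_{d-k-1})=\int_{\Delta_{k+1}}\theta^{d-k-1}\omega_x(e_{i_0}-t,\ldots,e_{i_k}-t,v_1,\ldots,v_{d-k-1})\,du
\]
and $x=\theta t+\sum_lu_le_{i_l}$. For $k=0$ this is the definition. Applying a further $h^i$ replaces $t$ by $ut+(1-u)e_i$ and inserts the argument $t-e_i$. The preceding arguments change only by multiples of $t-e_i$, and the substitution $(\theta,u)\mapsto(\theta u,\theta(1-u))$, whose Jacobian is $\theta$, completes the induction. Hence $s\omega=-\sum_I\omega_I\wedge G_I$.

Fix $t$. The determinant formula extends $\omega_I$ to an alternating form on $\R^{n+1}$. We extend $G_I$ as well, by composing it with the projection $e_b\mapsto e_b-t$. Then $\Phi=\sum_I\omega_I\wedge G_I$ is an alternating $(d-1)$-form on $\R^{n+1}$, and
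\[
\Phi(e_{a_1}-e_{a_0},\ldots,e_{a_{d-1}}-e_{a_0})=\sum_{l=0}^{d-1}(-1)^l\Phi(e_{a_0},\ldots,e_{a_{l-1}},e_{a_{l+1}},\ldots,e_{a_{d-1}}).
\]
It remains to compute $\Phi(e_{b_1},\ldots,e_{b_{d-1}})$. Expand the wedge product as a sum over the sets $S$ of arguments taken by $\omega_I$. Since $G_I$ is alternating in the indices $i_0,\ldots,i_k$, we have
\[
\sum_I\omega_I\big((e_{b_l})_{l\in S}\big)\,G_I=|S|!\sum_it_i\,G_{(i,(b_l)_{l\in S})}.
\]
The sign of the shuffle puts the vectors $e_{b_l}-t$ back in their original order, and we obtain the stated formula.
\end{proof}

\begin{theorem}\label{th:dupont}
For all $n$ and $d$, and every $\omega\in\Omega^d(\Delta_n;B)$, we have $\|s\omega\|\leq12\,\|\omega\|$.
\end{theorem}

\begin{proof}
We may assume that $d\geq1$ and $\omega=\omega_w$, with $w$ of order $N$. We have to show that $\|s\omega\|\leq12\cdot2^N\|w\|_\infty/d!$.

Given a finite set $A$, an \emph{$A$-pattern} is a map $\varphi:\{1,\ldots,N\}\to\{*,\circ\}\sqcup A$. We denote by $m$, $m_\circ$ and $m_l$ the sizes of its fibers over $*$, $\circ$ and $l\in A$, and by $r$ the number of elements of $A$ in its image. We put
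\[
p(\varphi)=\frac{(d+m)!}{(d+N)!}\cdot\frac{r!\,m!}{(r+m+1)!}\cdot m_\circ!\prod_{l\in A}m_l!.
\]
For $c\in[n]^m$, $i\in[n]$ and $b\in[n]^A$, let $c^\varphi\in[n]^N$ be the tuple having $c_1,\ldots,c_m$, in order, in the positions $\varphi^{-1}(*)$, having $i$ in the positions $\varphi^{-1}(\circ)$, and having $b_l$ in the positions $\varphi^{-1}(l)$.

We claim that, with $\varphi$ running over the $\{1,\ldots,d-1\}$-patterns,
\begin{equation}\label{eq:patterns}
\Phi_t(b)=\sum_\varphi p(\varphi)\sum_{c\in[n]^m}\ \sum_{j,i\in[n]}t_{c_1}\cdots t_{c_m}t_jt_i\;w(c^\varphi;j,i,b).
\end{equation}
Indeed, in Lemma \ref{lem:formula} we have
\[
\widehat\omega_x(t,e_i,e_{b_1},\ldots,e_{b_{d-1}})=\sum_jt_j\sum_{c\in[n]^N}x_{c_1}\cdots x_{c_N}w(c;j,i,b).
\]
Substitute $x=\theta t+u_\circ e_i+\sum_{l\in S}u_le_{b_l}$ in each of the $N$ factors. A pattern $\varphi$ arises from the sets $S$ containing the $r$ indices in its image. By Dirichlet's integral, such an $S$ contributes the coefficient
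\[
|S|!\,\frac{(d-1-|S|+m)!\;m_\circ!\prod_lm_l!}{(d+N)!}.
\]
Put $D=d-1-r$. Euler's beta integral gives
\[
\sum_{k=0}^D\binom Dk(r+k)!\,(m+D-k)!=(d+m)!\int_0^1\xi^r(1-\xi)^m\,d\xi=(d+m)!\,\frac{r!\,m!}{(r+m+1)!},
\]
so the contributions add up to $p(\varphi)$. This proves \eqref{eq:patterns}.

Now comes the first cancellation. If $m_\circ=0$, then $c^\varphi$ does not depend on $i$. As $w(c^\varphi;j,i,b)$ is antisymmetric in $j$ and $i$, the sum over $j,i$ vanishes. Thus we may restrict \eqref{eq:patterns} to the patterns with $m_\circ\geq1$.

For $0\leq m<N$, let $\mathcal P_m$ be the set of $\{0,\ldots,d-1\}$-patterns with $|\varphi^{-1}(*)|=m$ and $m_\circ\geq1$. The number $p(\varphi)$ is not affected by relabeling $A$, or by adding to $A$ an element outside the image. Taking the coboundary of \eqref{eq:patterns}, we therefore find $s\omega=-\sum_{m<N}\omega_{w_m}$, where
\begin{equation}\label{eq:wm}
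w_m(c,j,i;a)=\sum_{\varphi\in\mathcal P_m}p(\varphi)\sum_{l\notin\operatorname{im}\varphi}(-1)^lw(c^\varphi;j,i,a\setminus a_l).
\end{equation}
Here $a=(a_0,\ldots,a_{d-1})$, the index $l$ runs in $\{0,\ldots,d-1\}$, and $c^\varphi$ is formed using $c$, $i$ and $a$. As a function of $a$, the expression \eqref{eq:wm} is the coboundary of the alternating cochain $b\mapsto\sum p(\varphi)w(c^\varphi;j,i,b)$, summed over the $\{1,\ldots,d-1\}$-patterns with the given $m$ and with $m_\circ\geq1$. Hence $w_m$ is a symbol of degree $d-1$ and order $m+2$.

The second cancellation comes from the cocycle condition. For fixed $c^\varphi$ it reads
\[
\sum_{l=0}^{d-1}(-1)^lw(c^\varphi;j,i,a\setminus a_l)=w(c^\varphi;j,a)-w(c^\varphi;i,a).
\]
The inner sum in \eqref{eq:wm} omits exactly $r$ terms from the left hand side, so its norm is at most $(r+2)\|w\|_\infty$. Put $M=N-m$. Since $m_\circ\geq1$ we have $r\leq M-1$, and therefore
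\begin{equation}\label{eq:wmbound}
\|w_m\|_\infty\leq(M+1)\,\|w\|_\infty\sum_{\varphi\in\mathcal P_m}p(\varphi).
\end{equation}

We compute the last sum. For fixed $r$, there are $\binom Nm$ choices for $\varphi^{-1}(*)$, and $\binom dr$ choices for the indices in the image. There are $\binom{M-1}r$ choices for the sizes of the remaining $r+1$ non-empty fibers. For each of these, the number of patterns multiplied by $m_\circ!\prod_lm_l!$ is $M!$. Writing $(x)_k=x(x-1)\cdots(x-k+1)$, we get
\begin{align*}
\sum_{\varphi\in\mathcal P_m}p(\varphi)
&=\frac{(d+m)!}{(d+N)!}\sum_{r=0}^{M-1}\binom{M-1}r(d)_r\,\frac{N!}{(r+m+1)!}\\
&=\frac{1}{(d+N)_M}\sum_{r=0}^{M-1}\binom{M-1}r(d)_r\,(N)_{M-1-r}
=\frac{(d+N)_{M-1}}{(d+N)_M}=\frac1{d+m+1},
\end{align*}
by Vandermonde's identity. Together with \eqref{eq:wmbound} and $\sum_{M\geq1}(M+1)2^{-M}=3$, this gives
\[
\|s\omega\|\leq\frac1{(d-1)!}\sum_{M=1}^N2^{N-M+2}\,\frac{M+1}{d+1}\,\|w\|_\infty\leq\frac{12\cdot2^N}{d!}\,\|w\|_\infty.\qedhere
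\]
\end{proof}

\section{Convergence of the higher Baker-Campbell-Hausdorff series}

\subsection{Bounded cochains}
Let $X$ be a simplicial set and $L$ an $L_\infty$ algebra. Let $\Omega^*(X;L)$ be the $L_\infty$ algebra of compatible families of polynomial forms on the simplices of $X$, and $C^*(X;L)$ the complex of normalized cochains. The maps $\iota$, $J$ and $s$, with the appropriate signs, form a contraction of the former onto the latter. We denote by $r_i$ the transferred brackets. Up to signs, $r_1$ is the sum of $\delta$ and $q_1$. Pull-backs along simplicial maps are strict morphisms for this structure \cite[Lemma 1.10]{Bandiera}.

A cochain $\alpha$ of total degree $j$ has components $\alpha_k\in C^k(X;L^{j-k})$. When $L$ is a Banach $L_\infty$ algebra we put
\[
|\alpha|=\sum_{k\geq0}\big(\|\alpha_k\|_\infty+\|\delta\alpha_k\|_\infty\big),
\]
and we denote by $C^j_b(X;L)$ the Banach space of cochains with $|\alpha|<\infty$. If $X$ is finite, every cochain is of this kind.

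\begin{theorem}\label{th:cochains}
Let $L$ be $\kappa$-analytic. For every simplicial set $X$, every $i\geq2$ and all homogeneous cochains of finite norm,
\[
|r_i(\alpha^1,\ldots,\alpha^i)|\leq i!\,(100\kappa)^{i-1}|\alpha^1|\cdots|\alpha^i|.
\]
In particular, if $X$ is finite dimensional, or if $q_1$ is bounded uniformly in the degree, then $C^*_b(X;L)$ is a $100\kappa$-analytic Banach $L_\infty$ algebra.
\end{theorem}

\begin{proof}
For a homogeneous form $\omega$ on $X$, with components $\omega_d$ of form degree $d$, put $\|\omega\|=\sum_d\sup_\sigma\|\sigma^*\omega_d\|$, where $\sigma$ runs over the simplices of $X$. The operators $\iota$, $J$, $s$ and the brackets $q_i$, $i\geq2$, are computed simplex by simplex, and they are homogeneous with respect to the form degree. Pull-back to a simplex commutes with $\delta$ and does not increase the supremum norm of a cochain. By Lemma \ref{lem:easy} and Theorem \ref{th:dupont}, the brackets on forms satisfy \eqref{eq:analytic}, and $\|\iota\|\leq2$, $\|J\|\leq3/2$, $\|s\|\leq12$. The recursion \eqref{eq:transfer} does not involve $q_1$, so the estimate of Lemma \ref{lem:transfer} applies.

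For the last claim, notice that $|\delta\alpha|\leq|\alpha|$, and that either assumption makes $q_1$ bounded on each $C^j_b(X;L)$.
\end{proof}

\begin{remark}
Transferring the wedge product instead, one obtains the $C_\infty$ structure on scalar cochains studied by Cheng and Getzler \cite{CG}. Its $i$-th product, for $i\geq2$, is a signed sum over at most $4^{i-1}$ planar binary trees. Each tree contributes an operation of norm at most $\frac32\,2^i\,12^{i-2}$. Hence the $i$-th product has norm at most $96^{i-1}$ with respect to $|-|$, on every simplicial set and in all degrees.
\end{remark}

\subsection{The series}
Fix a vertex $p\in[n]$. Evaluation at $e_p$ is a strict morphism $g:C^*(\Delta_n;L)\to L$. Let $f$ be the inclusion of the constant $0$-cochains, and let $(hc)(a)=c(p,a)$ for a cochain $c$ of positive degree, $hc=0$ for a $0$-cochain. Then $\delta h+h\delta=\id-fg$. With the appropriate signs, $h$ defines a homotopy $K$ such that $(f,g,K)$ is a contraction of $C^*(\Delta_n;L)$ onto $L$. If $c$ has positive degree, then $\delta hc=c-h\delta c$, so that
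\[
|hc|\leq2\|c\|_\infty+\|\delta c\|_\infty\leq2|c|.
\]
Thus $\|K\|\leq2$, independently of $n$.

Let $Z_{n,p}$ be the image under $K$ of the cochains of total degree one. It consists of the cochains $\nu=(\nu_k)$, with $\nu_k\in C^k(\Delta_n;L^{-k})$, which vanish on the faces containing $p$. Up to signs, $K(\alpha)$ records the values of $\alpha$ on the faces of positive dimension containing $p$.

Suppose for a moment that $L$ is nilpotent. By \cite[Theorem 1.13 and Proposition 2.9]{Bandiera}, for every Maurer-Cartan element $y$ of $L$ and every $\nu\in Z_{n,p}$ there is a unique Maurer-Cartan cochain $\alpha$ with $g(\alpha)=y$ and $K(\alpha)=\nu$. It is the solution of
\begin{equation}\label{eq:bch}
\alpha=f(y)-r_1(\nu)+\sum_{i\geq2}\frac1{i!}Kr_i(\alpha,\ldots,\alpha).
\end{equation}
The value of $\alpha$ on the face opposite to $p$ is the higher Baker-Campbell-Hausdorff product of the data $(y,\nu)$, see \cite[Definition 5.5]{Getzler} and \cite[Remark 2.10]{Bandiera}.

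\begin{definition}
For an arbitrary $L_\infty$ algebra $L$, the $n$-th \emph{higher Baker-Campbell-Hausdorff series} is the formal power series solution $\alpha(y,\nu)$ of \eqref{eq:bch}. We retain its values on all the faces of $\Delta_n$.
\end{definition}

\begin{theorem}\label{th:bch}
Let $L$ be a $\kappa$-analytic Banach $L_\infty$ algebra, with no restriction on its degrees. For every $n$ and $p$, the series $\alpha(y,\nu)$ converges absolutely whenever
\begin{equation}\label{eq:radius}
\|y\|+\sum_{k\geq0}(k+3)\big(\|\nu_k\|_\infty+\|q_1\nu_k\|_\infty\big)\leq\frac1{2000\,\kappa}.
\end{equation}
If $y$ is a Maurer-Cartan element, its sum is the unique Maurer-Cartan cochain $\alpha$ on $\Delta_n$ such that $g(\alpha)=y$, $K(\alpha)=\nu$ and $|\alpha|\leq1/(1000\kappa)$.
\end{theorem}

\begin{proof}
For a $k$-cochain $c$ we have $\|\delta c\|_\infty\leq(k+2)\|c\|_\infty$. Hence $|\delta\nu_k|\leq(k+2)\|\nu_k\|_\infty$ and $|q_1\nu_k|\leq(k+3)\|q_1\nu_k\|_\infty$, while $|f(y)|=\|y\|$. So the left hand side of \eqref{eq:radius} bounds the norm of $z=f(y)-r_1(\nu)$. By Theorem \ref{th:cochains}, we may apply Theorem \ref{th:kuranishi} to $V=C^*(\Delta_n;L)$ with $\lambda=100\kappa$. Parts (1) and (2) give convergence and existence. By the homotopy relation, any Maurer-Cartan cochain with the same $y$ and $\nu$ solves \eqref{eq:bch}, so uniqueness follows from part (1).
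\end{proof}

\subsection{Local integration}
In this subsection $L$ is a Banach $L_\infty$ algebra such that
\begin{equation}\label{eq:hyp}
L^k=0\ \text{ for }k>0,\qquad\|q_2(a,x)\|\leq\|a\|\|x\|\ \text{ for }a\in L^0\text{ and homogeneous }x.
\end{equation}
We do not assume that $L$ is bounded below, nor that it is analytic.

\begin{example}
The inequality in \eqref{eq:hyp} can be achieved by rescaling the norm of $L^0$ whenever $L^0$ acts on the spaces $L^k$ with uniformly bounded norm. This is automatic if $L$ has finitely many non-zero components. For an example with infinitely many, take a complex of Banach spaces with uniformly bounded differentials, and the dg Lie algebra of its uniformly bounded endomorphisms of negative degree, together with its uniformly bounded chain maps in degree zero.
\end{example}

\begin{lemma}\label{lem:weights}
Let $\varepsilon_1,\varepsilon_2,\ldots$ be positive numbers. There are weights $\tau_0=1$ and $0<\tau_k\leq\varepsilon_k$, $k\geq1$, such that $L$ becomes $\frac12$-analytic when the norm of $L^{-k}$ is multiplied by $\tau_k$.
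\end{lemma}

\begin{proof}
For $i\geq2$, the bracket $q_i$ sends $L^{-k_1}\times\cdots\times L^{-k_i}$ to $L^{-k}$, with $k=k_1+\cdots+k_i+i-2$. If $i=2$ and one of the $k_j$ is zero, the required inequality is \eqref{eq:hyp}, whatever the weights. In all other cases $k$ is larger than every $k_j$. For a given $k$ there are finitely many such cases, so all the inequalities hold if $\tau_k$ is small enough in terms of $\tau_0,\ldots,\tau_{k-1}$.
\end{proof}

A cochain $\alpha\in C^1(\Delta_n;L)$ has components $\alpha_k\in C^k(\Delta_n;L^{1-k})$, $k\geq1$. Let $e(\alpha)=\|\alpha_1\|_\infty$ be the largest norm of its values on the edges. All choices of weights give equivalent norms on $C^1(\Delta_n;L)$, and $e(\alpha)\leq|\alpha|$ for each of them. On the other hand $|\alpha_1|\leq4e(\alpha)$. Hence, given $\alpha$ and $\varepsilon>0$, the weights in Lemma \ref{lem:weights} can be chosen so that
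\begin{equation}\label{eq:edges}
|\alpha|\leq4e(\alpha)+\varepsilon.
\end{equation}
For these weights $C^*(\Delta_n;L)$ is $50$-analytic. In particular the curvature $\sR(\alpha)$, whose series does not depend on the weights, converges as soon as $e(\alpha)<1/200$.

\begin{definition}
For $0<\rho\leq1/200$, we put
\[
G_n(\rho)=\{\alpha\in C^1(\Delta_n;L)\ :\ e(\alpha)<\rho,\ \sR(\alpha)=0\}.
\]
Pull-backs along simplicial maps are strict and do not increase $e$, so $G(\rho)$ is a simplicial set. Notice that $G_0(\rho)$ is a point, and that $G_1(\rho)$ is the open ball of radius $\rho$ in $L^0$.
\end{definition}

\begin{theorem}\label{th:lie}
Let $L$ satisfy \eqref{eq:hyp}, and let $0<\rho\leq1/20000$.
\begin{enumerate}
\item The series $\alpha(0,\nu)$ converges, to an analytic function of $\nu$, on the open set
\[
U_{n,p}=\{\nu\in Z_{n,p}\ :\ e(r_1\nu)<1/4000\}.
\]
This condition involves only $\nu_0$ and $q_1\nu_1$.
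\item $G(\rho)$ is a simplicial analytic Banach manifold. For every $p$, the map $K$ is a chart from $G_n(\rho)$ onto an open subset of $U_{n,p}$, with inverse $\nu\mapsto\alpha(0,\nu)$.
\item For $n\geq3$ and every $p$, restriction to the horn $\Lambda^n_p$ and evaluation on the top face give a bijection
\[
G_n(\rho)\longrightarrow\operatorname{Hom}\big(\Lambda^n_p,G(\rho)\big)\times L^{1-n}.
\]
In the above chart, it identifies $G_n(\rho)$ with the product of an open subset of a Banach space and $L^{1-n}$.
\item For $n=2$ and every $p$, the restriction $G_2(\rho)\to\operatorname{Hom}(\Lambda^2_p,G(\rho))=G_1(\rho)^2$ is a submersion, and its image contains $G_1(\rho/16)^2$.
\end{enumerate}
Thus $G(\rho)$ is a local Banach Lie $\infty$-group, whose Taylor expansion at the origin is given by Getzler's series.
\end{theorem}

\begin{proof}
Let $\nu\in U_{n,p}$ and $z=-r_1(\nu)$. By \eqref{eq:edges}, we can choose the weights so that $|z|<1/1000$, and this persists in a neighbourhood of $\nu$. Theorem \ref{th:kuranishi}, with $\lambda=50$, shows that the series converges there to an analytic function, whose values are Maurer-Cartan cochains with $K\alpha(0,\nu)=\nu$. The component $z_1$ is, up to signs, the sum of $\delta\nu_0$ and $q_1\nu_1$. This proves (1). Moreover $|\alpha(0,\nu)|\leq2|z|$, and letting $\varepsilon\to0$ in \eqref{eq:edges} we obtain
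\begin{equation}\label{eq:forward}
e\big(\alpha(0,\nu)\big)\leq8\,e(r_1\nu).
\end{equation}

Conversely, let $\alpha\in G_n(\rho)$ and $\nu=K(\alpha)$. By \eqref{eq:edges} we may assume $|\alpha|\leq1/1250$. Part (3) of Theorem \ref{th:kuranishi} gives $|r_1\nu|\leq\frac{11}9|\alpha|$. Letting $\varepsilon\to0$ again, we find
\begin{equation}\label{eq:backward}
\alpha=\alpha(0,\nu),\qquad e(r_1\nu)\leq5\,e(\alpha)<1/4000.
\end{equation}
Hence $K$ maps $G_n(\rho)$ bijectively onto the open set of those $\nu\in U_{n,p}$ for which $e(\alpha(0,\nu))<\rho$. The map $K:C^1(\Delta_n;L)\to Z_{n,p}$ is, up to signs, the projection onto a set of coordinates. Therefore $G_n(\rho)$ is the graph of an analytic map, and in particular an analytic submanifold of $C^1(\Delta_n;L)$. The simplicial operators are restrictions of bounded linear maps, so they are analytic. This proves (2).

Let $n\geq3$. A horn $\Lambda^n_p\to G(\rho)$ is a cochain $\beta$ on $\Lambda^n_p$ whose restriction to each facet containing $p$ lies in $G_{n-1}(\rho)$. Every face of $\Delta_n$ containing $p$, except the top one, belongs to the horn. So $\beta$ and an element $\eta\in L^{1-n}$ determine a unique $\nu\in Z_{n,p}$. As $K$ is injective on $G_n(\rho)$, the map in (3) is injective.

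To prove surjectivity, observe that $K$ and the brackets $r_i$ commute with restriction to a facet containing $p$, and that every edge of $\Delta_n$ lies in such a facet. Applying \eqref{eq:backward} on each of these facets, we see that $\nu\in U_{n,p}$, and that $\alpha(0,\nu)$ restricts to $\beta$. All the edges of $\alpha(0,\nu)$ are edges of $\beta$, so it belongs to $G_n(\rho)$, and its value on the top face is $\eta$. Since $\eta$ was arbitrary, the open set $K(G_n(\rho))$ is invariant under translations of the last coordinate. This proves (3).

For $n=2$, the chart $K$ identifies $G_2(\rho)$ with an open subset of $L^0\times L^0\times L^{-1}$. Up to signs, the restriction to the horn is the projection onto the first two factors, hence a submersion. If $\nu$ corresponds to $(a,b,0)$ with $\|a\|,\|b\|<\rho/16$, then $e(r_1\nu)\leq\|a\|+\|b\|<\rho/8$. By (1) and \eqref{eq:forward}, the cochain $\alpha(0,\nu)$ is a filler in $G_2(\rho)$. This proves (4).
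\end{proof}

\end{document}
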